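\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\PS}{\mathbf{PSPACE}}
\newcommand{\BQ}{\mathbf{BQPSPACE}}
\newcommand{\dice}{\mathrm{dice}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}

\title{Tight bounds on the power of advice dice in space-bounded computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the power of polynomial-space machines that run for unlimited time and depend on polynomially many arbitrary real parameters. Classical or quantum, such machines decide exactly the languages in $\PS/\poly$. This proves the advice dice conjecture of Aaronson and Drucker, who settled the case of a single coin. We also show that the result is sharp. If an external clock stops the machine after doubly exponentially many steps, then classical machines with bounded error remain in $\PS/\poly$, while quantum machines with a single coin decide every language.

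The classical bound rests on a fact about Markov chains that may be useful elsewhere: a relative change of $\delta$ in the entries of an $N$ by $N$ stochastic matrix moves each of its powers by $O(N^6\delta)$, however large the exponent.
\end{abstract}

\section{Introduction}

An \emph{advice coin} is a source of independent random bits whose bias is an arbitrary real number, chosen in advance for each input length. The bias can encode any amount of information, and the basic question is how much of it a machine can get out. For time-bounded machines the answer is simple, since only the first $O(\log t)$ digits have a noticeable effect on $t$ flips. A machine with bounded memory, however, may go on flipping for as long as it likes.

One might hope that limited memory makes a machine insensitive to small changes in the bias. For classical automata this is a theorem of Hellman and Cover \cite{HC70}: telling bias $1/2$ from bias $1/2+\delta$ in the limit takes $\Omega(1/\delta)$ states. For quantum automata it is false, as a constant number of states suffices for every $\delta$ \cite{AD11} (see \cite{KO17} for the limits of this phenomenon). A quantum machine therefore cannot be simulated by rounding its parameters to polynomially many digits.

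In \cite{AD11}, Aaronson and Drucker nevertheless showed that polynomial-space quantum machines with one advice coin decide exactly $\PS/\poly$. Their proof locates the bias among the roots of a univariate polynomial. They also defined the class $\BQ/\dice(r,k)$, in which the machine may roll $r$ arbitrarily loaded dice with $k$ sides each, and conjectured that
\[
\BQ/\dice(1,\poly(n))=\BQ/\dice(\poly(n),2)=\PS/\poly .
\]
To our knowledge, this has remained open. We prove it in Section \ref{sec:sim}, in a stronger form. Every gate may be an arbitrary channel, the machine need not halt, and its acceptance probability may be arbitrarily close to $1/2$ (precise definitions are in Section \ref{sec:prelim}).

\begin{theorem}\label{main}
Suppose that $L$ is decided with unbounded error by a polynomial-space quantum machine whose gates are polynomially many arbitrary channels on $O(\log n)$ qubits. Then $L\in\PS/\poly$. In particular, $\BQ/\dice(r,k)=\PS/\poly$ for all polynomially bounded $r\geq1$ and $k\geq2$.
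\end{theorem}

One step of our proof resembles an idea of Braverman, Rojas, and Schneider \cite{BRS15}, who used it to compute invariant measures of noisy dynamical systems. They replace a huge power $M^E$ by $p(M)$, where $p$ is a low-degree polynomial interpolating $\lambda^E$ at the eigenvalues of $M$. We use a similar polynomial for the limit $E\to\infty$ and with symbolic entries. The answer of the machine then depends only on the signs of polynomials of singly exponential degree in the parameters. Naming such a sign vector by a short advice string is a technique of Cucker and Grigoriev \cite{CG97}, which we use in the form developed by Koiran and Perifel \cite{KP09}. The limiting matrix itself appears, as a limit of resolvents, in the work of Aaronson and Watrous \cite{AW09}.

The algorithm of \cite{BRS15} handles finite exponents, and this suggests a harder question. Suppose that an external clock stops the machine at a prescribed doubly exponential time, far beyond what the machine can count. The acceptance probability now has doubly exponential degree in the parameters, and the argument above breaks down. We show that the conclusion survives for classical machines.

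\begin{theorem}\label{clocked}
Suppose that $L$ is decided with bounded error by a clocked polynomial-space classical machine whose gates are polynomially many arbitrary stochastic matrices on $O(\log n)$ bits. Then $L\in\PS/\poly$.
\end{theorem}

To prove Theorem \ref{clocked} we need a version of the Hellman--Cover bound that holds at every finite time. Stationary distributions are known to be stable under relative perturbations \cite{HC70,OC93}. At time $t$, however, the obvious error bound grows with $t$, and automata whose transitions may change with time can detect arbitrarily small biases with four states \cite{Cov69}. In Section \ref{sec:perturb} we remove the dependence on $t$. This is the most technical part of the paper.

\smallskip
\noindent{\bf Theorem \ref{perturb}.} {\em Let $P$ and $P'$ be $N$ by $N$ stochastic matrices with $|P'-P|\le\delta\min(P,P')$ entrywise. Then $\|P'^{\,t}f-P^tf\|_\infty\le 6000N^6\delta\|f\|_\infty$ for every $t\geq0$ and every vector $f$.}
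\smallskip

Finally, in Section \ref{sec:all} we show that for quantum machines the conclusion fails completely.

\begin{theorem}\label{all}
Every language is decided with bounded error by a clocked polynomial-space quantum machine that uses one advice coin and a fixed finite set of gates with algebraic amplitudes.
\end{theorem}

Thus unlimited time and many real parameters are harmless, and so is a clock in the classical setting. Interference and a clock together allow a small memory to read exponentially many digits of a single parameter.

\subsection{Open Problems}

We have not tried to optimize the exponent in Theorem \ref{perturb}. A biased walk on a path shows that it is at least $1$. Also, the space used in the proof of Theorem \ref{main} grows with the number of parameters, so the proof does not scale down to the following case.

\begin{problem}
Consider logarithmic-space quantum machines with unlimited running time and polynomially many advice coins. Is every language that they decide with bounded error in $\mathbf{P}/\poly$?
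\end{problem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Machines with real parameters}

A \emph{machine} is a polynomial-time algorithm that maps an input $x\in\{0,1\}^n$ to a circuit $C_x$ with $g=\poly(n)$ gates on $S=\poly(n)$ qubits. Each gate is a name from a list of $\poly(n)$ names, and acts on $O(\log n)$ qubits. An \emph{interpretation} assigns a quantum channel to each name. It may depend on $n$ in any way, but not on $x$. The machine is \emph{classical} if its register holds bits and its gates are interpreted as stochastic matrices.

The register starts in the all-zero state, and $C_x$ is applied to it repeatedly. Let $a_t(x)$ be the probability that the first qubit would read $1$ if measured after $t$ applications. The \emph{acceptance probability} is
\[
a(x)=\lim_{E\to\infty}\frac1E\sum_{t<E}a_t(x);
\]
the limit exists by Lemma \ref{interp} below. The machine decides $L$ \emph{with unbounded error} if $x\in L$ exactly when $a(x)>1/2$. It decides $L$ \emph{with bounded error} if $a(x)\geq2/3$ for $x\in L$ and $a(x)\le1/3$ otherwise.

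This model includes the machines of \cite{AD11}. One step of a polynomial-space machine is a polynomial-size circuit, with measurements and resets among its gates. Rolling a $k$-sided die is a channel on $\lceil\log_2k\rceil$ qubits. If the machine sets its first qubit permanently to $1$ on accepting, and leaves it $0$ otherwise, then $a(x)$ is the probability that it ever accepts.

A \emph{clock} is a positive integer $E(x)$ with at most $2^{\poly(n)}$ binary digits, any one of which can be computed from $x$ and its position in polynomial space. For a \emph{clocked} machine we use $a_{E(x)}(x)$ in place of $a(x)$. The machine does not see the clock; it is simply stopped.

\subsection{Space-bounded computation}\label{sec:space}

We use the following facts.

\begin{enumerate}[(a)]
\item A composition of a constant number of polylogarithmic-space functions is computable in polylogarithmic space, by recomputing intermediate bits when they are needed. In particular, if we apply such a function to a string of length $2^{\poly(n)}$ whose bits are computable in space $\poly(n)$, then the bits of the result are computable in space $\poly(n)$.

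\item Integer arithmetic (including division), iterated products of integer matrices, and characteristic polynomials of integer matrices are computable in polylogarithmic space (see \cite{BCP83}).

\item Let $M$ be an $\ell$ by $\ell$ matrix of dyadic numbers with $\poly(\ell)$ bits each, and let $E\le2^{\poly(\ell)}$. If the entries of $M^E$ have absolute value at most $2^\ell$, then they can be approximated to within $2^{-\poly(\ell)}$ in space $\poly(\log\ell)$ \cite{BRS15}.
\end{enumerate}

\subsection{Real polynomials and rational functions}

A \emph{sign vector} of polynomials $f_1,\dots,f_s\in\mathbb Z[\theta_1,\dots,\theta_m]$ is the list of their signs, each in $\{-,0,+\}$, at some point of $\R^m$.

\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item If the polynomials have degree at most $D\geq2$ and coefficients of at most $B\geq2$ bits, then they have $(sD)^{O(m)}$ sign vectors. A deterministic algorithm lists exactly these vectors in work space $(\log B)\,(m\log(sD))^{O(1)}$. This is due to Renegar \cite{Ren92}; see \cite{KP09} for the formulation in terms of space.

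\item If $r$ is a ratio of two complex polynomials of degree at most $d$ and has no pole on a circle $\Gamma$, then $\int_\Gamma|r'(z)|\,|dz|\le2\pi d\max_\Gamma|r|$. This is Spijker's lemma \cite{Spi91}.
\end{enumerate}

\section{Perturbing large powers of stochastic matrices}\label{sec:perturb}

The goal of this section is the following theorem.

\begin{theorem}\label{perturb}
Let $P$ and $P'$ be $N$ by $N$ stochastic matrices with $|P'-P|\le\delta\min(P,P')$ entrywise. Then $\|P'^{\,t}f-P^tf\|_\infty\le 6000N^6\delta\|f\|_\infty$ for every $t\geq0$ and every vector $f$.
\end{theorem}

The change in $P^t$ has a generating function in $t$ that is rational of low degree. We will bound this function on circles and then extract its coefficients, as LeVeque and Trefethen \cite{LT84} do in their proof of the Kreiss matrix theorem. The bound on circles must hold near every root of unity, since the chain may be almost periodic with several different periods.

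We begin with a lemma on return times, which says that there is little cancellation in the expectation of $1-z^\tau$. It is in the spirit of the theorem of Dmitriev and Dynkin \cite{DD46} that the eigenvalues of a stochastic matrix lie in a wedge at $1$. Throughout, $z^\infty=0$.

\begin{lemma}\label{sector}
Let $X_0,X_1,\dots$ be a Markov chain on $N$ states with $X_0=i$, and let $\tau\in\{1,2,\dots,\infty\}$ be the time of its first return to $i$. For every complex $z$ with $0<|z|<1$,
\[
\Ex|1-z^\tau|\le258N^4\,|1-\Ex z^\tau| .
\]
\end{lemma}

\begin{proof}
Put $\epsilon=|1-\Ex z^\tau|$ and $\gamma=1/(8N^2)$. Since $|1-w|^2\le2(1-\operatorname{Re}w)$ for $|w|\le1$, we have $\Ex|1-z^\tau|^2\le2\epsilon$. Consider the martingale $M_s=\Ex[z^\tau\mid X_0,\dots,X_s]$. Call a run \emph{good} if $|1-M_s|\le\gamma$ for all $s$, and \emph{bad} otherwise. By Doob's inequality,
\begin{equation}\label{eq:bad}
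\Pr[\text{bad}]\le2\epsilon/\gamma^2=128N^4\epsilon .
\end{equation}
We will show that $\operatorname{Im}z^\tau$ has the same sign on all good runs.

Let $v(j)$ be the expectation of $z^\sigma$, where $\sigma\geq0$ is the time taken to hit $i$ from $j$. Then $v(i)=1$, $|v|\le1$, and $M_s=z^sv(X_s)$ for $1\le s\le\tau$. Fix a good run. It has $\tau<\infty$, since otherwise $M_s\to0$. The numbers $z^sv(X_s)$ for $0\le s\le\tau$ all lie within $\gamma$ of $1$, so their arguments are at most $\pi\gamma/2$ in absolute value.

Write $z=|z|e^{2\pi\sqrt{-1}\,\phi}$, and let $\langle y\rangle$ denote the distance from $y$ to the nearest integer. Call $d$ a \emph{gap} if $d=s'-s$ for some $0\le s<s'\le\tau$ with $X_s=X_{s'}$. In that case $z^d$ is the ratio of two of the numbers above, so
\begin{equation}\label{eq:gap}
\langle d\phi\rangle\le\alpha:=\gamma/2=1/(16N^2).
\end{equation}
By Dirichlet's theorem, $\phi=p/q+\eta$ with $p$ and $q$ coprime, $1\le q\le4N$, and $|\eta|\le1/(4Nq)$. These numbers depend only on $z$ and $N$. We claim that every gap $d$ satisfies
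\begin{equation}\label{eq:claim}
q\mid d\qquad\text{and}\qquad|d\eta|\le\alpha .
\end{equation}

We prove this by induction on $d=s'-s$. Travel from time $s$ to time $s'$ by alternating two moves: advance one step, and then jump to the last time in $[s,s']$ at which the current state is visited. No state is used for two jumps, so there are at most $N$ moves of each kind. Every jump of positive length is a gap smaller than $d$. Hence
\[
d=d_0+d_1+\dots+d_k,
\]
where $1\le d_0\le N$ counts the single steps, $k\le N$, and $d_1,\dots,d_k$ are gaps satisfying \eqref{eq:claim}. By \eqref{eq:gap}, $\langle d_0\phi\rangle\le(N+1)\alpha\le1/(8N)\le1/(2q)$. Also $|d_0\eta|\le1/(4q)$. It follows that $\langle d_0p/q\rangle<1/q$, so $q$ divides $d_0$, and hence $d$. Moreover $|d\eta|\le1/4+N\alpha<1/2$. Therefore $|d\eta|=\langle d\eta\rangle=\langle d\phi\rangle\le\alpha$, which proves the claim.

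Since $\tau$ is itself a gap, \eqref{eq:claim} shows that $\operatorname{Im}z^\tau=|z|^\tau\sin(2\pi\tau\eta)$ has the sign of $\eta$ on every good run. Consequently
\[
\Ex|\operatorname{Im}z^\tau|\le\bigl|\Ex[\mathbf 1_{\rm good}\operatorname{Im}z^\tau]\bigr|+\Pr[\text{bad}]\le\epsilon+2\Pr[\text{bad}] .
\]
On the other hand, $\Ex|1-\operatorname{Re}z^\tau|=1-\operatorname{Re}\Ex z^\tau\le\epsilon$. Adding the two bounds and using \eqref{eq:bad} gives $\Ex|1-z^\tau|\le(2+256N^4)\epsilon$.
\end{proof}

Next we use Lemma \ref{sector} to bound the generating function.

\begin{lemma}\label{resolvent}
Let $Q$ be an $N$ by $N$ stochastic matrix, and let $\Delta$ have zero row sums and satisfy $|\Delta|\le\delta Q$ entrywise. Let $\|f\|_\infty\le1$ and $0<|z|<1$, and put $G=(I-zQ)^{-1}$. Then
\[
\|zG\Delta Gf\|_\infty\le\frac{516N^5\delta}{1-|z|}.
\]
\end{lemma}

\begin{proof}
Let $h=(1-|z|)Gf$, so that $\|h\|_\infty\le1$. Since the rows of $\Delta$ sum to zero, for every state $y$ we have
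\begin{equation}\label{eq:expand}
(1-|z|)(zG\Delta Gf)(y)=\sum_iG(y,i)\sum_j\Delta(i,j)\bigl(zh(j)-h(i)\bigr).
\end{equation}
Fix $i$, run the chain $Q$ from $i$, and let $\tau$ be its return time. If $Q(i,j)>0$, then splitting the series $G=\sum_sz^sQ^s$ at time $\tau$ gives
\[
zh(j)=\Ex\Bigl[(1-|z|)\sum_{1\le s<\tau}z^sf(X_s)+z^\tau h(i)\Bigm|X_1=j\Bigr].
\]
The first term inside the expectation has modulus at most $1-|z|^\tau\le|1-z^\tau|$. Hence
\[
|zh(j)-h(i)|\le2\,\Ex\bigl[\,|1-z^\tau|\bigm|X_1=j\bigr],
\]
and the inner sum in \eqref{eq:expand} has modulus at most $2\delta\,\Ex|1-z^\tau|$.

Splitting at successive visits to $i$ gives $G(y,i)=v(y)/(1-\Ex z^\tau)$, with $v$ as in the previous proof, and $|v(y)|\le1$. By Lemma \ref{sector}, each of the $N$ terms of the outer sum therefore has modulus at most $516N^4\delta$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{perturb}]
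We may assume that $t\geq1$ and $\|f\|_\infty\le1$. Let $\Delta=P'-P$ and $Q=P+\lambda\Delta$ for $\lambda\in[0,1]$. Then $Q$ is stochastic and $|\Delta|\le\delta Q$. Fix a state $y$. It is enough to show, for every $\lambda$, that
\[
c_t:=\frac{d}{d\lambda}(Q^tf)(y)=\sum_{a+b=t-1}(Q^a\Delta Q^bf)(y)
\]
has modulus at most $6000N^6\delta$.

The generating function $r(z)=\sum_tc_tz^t$ equals $(zG\Delta Gf)(y)$. By Cramer's rule it is a ratio of polynomials of degree at most $2N$, and it has no poles in $|z|<1$. Let $\Gamma$ be the circle about $0$ of radius $t/(t+1)$, on which $|z|^{-t}\le e$. By Cauchy's formula, fact (e), and Lemma \ref{resolvent},
\[
t|c_t|=\frac1{2\pi}\Bigl|\int_\Gamma r'(z)z^{-t}\,dz\Bigr|\le2eN\max_\Gamma|r|\le2eN\cdot516N^5\delta\,(t+1).
\]
Thus $|c_t|\le4e\cdot516N^6\delta\le6000N^6\delta$.
\end{proof}

\section{Simulating advice dice in small space}\label{sec:sim}

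We now turn to Theorem \ref{main}. The interpolating polynomial of \cite{BRS15} is built from numerical approximations to the eigenvalues, which are not available when the entries are unknown real numbers. In the limit $E\to\infty$, however, the values to be interpolated are $1$ at the eigenvalue $1$ and $0$ at all the others. The interpolant can then be read off from the characteristic polynomial.

\begin{lemma}\label{interp}
Let $T$ be a real $N$ by $N$ matrix whose powers are bounded. Write $\det(\lambda I-T)=\sum_{k=0}^Nc_k(\lambda-1)^k$, and let $\mu$ be the least index with $c_\mu\ne0$. Then
\[
\lim_{E\to\infty}\frac1E\sum_{t<E}T^t=p(T),\qquad\text{where}\quad p(\lambda)=\frac1{c_\mu}\sum_{k=\mu}^Nc_k(\lambda-1)^{k-\mu}.
\]
\end{lemma}

\begin{proof}
Because its powers are bounded, $T$ has no Jordan block of size greater than one at the eigenvalue $1$. Hence $\mathbb C^N=\ker(T-I)\oplus V$, where $V$ is the sum of the other generalized eigenspaces. On $\ker(T-I)$ both sides are the identity, since $p(1)=1$. On $V$ the average equals $(I-T^E)(I-T)^{-1}/E$, which tends to $0$. Also $p$ is a constant multiple of the characteristic polynomial of $T|_V$, so $p(T)$ vanishes on $V$.
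\end{proof}

The index $\mu$ can jump as the parameters vary, and so the acceptance probability need not be continuous in them. We deal with this by recording the signs of all the coefficients $c_k$.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em Suppose that $L$ is decided with unbounded error by a polynomial-space quantum machine whose gates are polynomially many arbitrary channels on $O(\log n)$ qubits. Then $L\in\PS/\poly$. In particular, $\BQ/\dice(r,k)=\PS/\poly$ for all polynomially bounded $r\geq1$ and $k\geq2$.}

\begin{proof}
Fix $n$, and let $N=4^S$. Represent a state $\rho$ by the real vector $(\operatorname{tr}(\sigma\rho))_\sigma$, indexed by the $N$ Pauli strings $\sigma$. A channel on $O(\log n)$ qubits is then a real matrix of polynomial size, tensored with an identity matrix. Introduce one variable for each entry of this small matrix, for each gate name. This gives $m=\poly(n)$ variables $\theta=(\theta_1,\dots,\theta_m)$, and the interpretation is a point $\theta^*\in\R^m$.

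The circuit $C_x$ acts by an $N$ by $N$ matrix $T_x(\theta)$ whose entries are integer polynomials of degree at most $g$. Every power of $T_x(\theta^*)$ represents a channel $\Phi$. Its entries $2^{-S}\operatorname{tr}(\sigma\Phi(\sigma'))$ lie in $[-1,1]$, so Lemma \ref{interp} applies. The all-zero state is a vector $w$ with entries in $\{0,1\}$. If $u$ is minus the unit vector of the Pauli operator $Z$ on the first qubit, then $2a_t(x)-1=u^\top T_x(\theta^*)^tw$.

For $x\in\{0,1\}^n$ and $0\le k\le N$, define polynomials $c_{x,k}$ and $d_{x,k}$ in $\theta$ by
\[
\det(\lambda I-T_x)=\sum_{k=0}^Nc_{x,k}(\lambda-1)^k,\qquad d_{x,k}=\sum_{j=k}^Nc_{x,j}\,u^\top(T_x-I)^{j-k}w .
\]
By Lemma \ref{interp}, if $\mu$ is the least index with $c_{x,\mu}(\theta^*)\ne0$, then
\begin{equation}\label{eq:answer}
2a(x)-1=\frac{d_{x,\mu}(\theta^*)}{c_{x,\mu}(\theta^*)} .
\end{equation}
Let $\mathcal F_n$ be the list of all these polynomials, for all $x$ and $k$. It depends on the machine and on $n$, but not on the interpretation. By \eqref{eq:answer}, the sign vector of $\mathcal F_n$ at $\theta^*$ determines $L\cap\{0,1\}^n$.

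The list has $s=2^{n+1}(N+1)$ members, of degree at most $D=Ng$. Expanding the products and determinants shows that all coefficients are less than $2^{B-1}$ in absolute value, for some $B=(Ng)^{O(1)}$. We claim that each bit of each coefficient is computable in space $\poly(n)$. Substitute
\[
\theta_i=2^{B(D+1)^{i-1}}\qquad(1\le i\le m).
\]
Since $m\log(D+1)=\poly(n)$, these integers have $2^{\poly(n)}$ bits. By facts (a) and (b), the resulting values of $c_{x,k}$ and $d_{x,k}$ are computable in space $\poly(n)$. Distinct monomials become distinct powers of $2^B$. So the coefficients are the signed digits of these values in base $2^B$, and can be read off after adding $2^{B-1}$ in each of the $(D+1)^m$ digit positions.

Now run the algorithm of fact (d) on $\mathcal F_n$, recomputing the bits of its input as needed. It works in space $\poly(n)$ and lists $(sD)^{O(m)}$ sign vectors, each of which we may assume appears once. The advice for length $n$ is the position in this list of the sign vector at $\theta^*$. Its length is
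\begin{equation}\label{eq:length}
O(m\log(sD))=O\bigl(m(n+S+\log g)\bigr)=\poly(n).
\end{equation}
Given $x$ and the advice, we can obtain any entry of that sign vector in polynomial space. We find the least $\mu$ at which $c_{x,\mu}$ has nonzero sign, and accept if $d_{x,\mu}$ has the same sign. By \eqref{eq:answer}, this decides $L$.

For the last statement, machines with dice are a special case of our model, and one coin already suffices to decide all of $\PS/\poly$ \cite{AD11}.
\end{proof}

\begin{remark}
When $S\geq n+\log g$, the bound \eqref{eq:length} is $O(S)$ bits of advice for each real parameter. This cannot be improved. By counting $2^{\Theta(S)}$ flips, a machine can recover $\Omega(S)$ bits from whichever of $m$ coins its input selects. As the biases vary, one such machine computes $2^{\Omega(mS)}$ different functions on $\{0,1\}^n$.
\end{remark}

\subsection{Adding a clock to a classical machine}

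For classical machines, Theorem \ref{perturb} lets us round the parameters, provided that we round them in floating point. The rounded machine can then be run to the end of its clock by the algorithm of \cite{BRS15}.

\medskip
\noindent{\bf Theorem \ref{clocked}.} {\em Suppose that $L$ is decided with bounded error by a clocked polynomial-space classical machine whose gates are polynomially many arbitrary stochastic matrices on $O(\log n)$ bits. Then $L\in\PS/\poly$.}

\begin{proof}
Let $N=2^S$, and choose $b=2^{\poly(n)}$ with $E(x)\le2^b$ for all $x\in\{0,1\}^n$. We modify the interpretation twice.

First, let each gate produce a uniformly random output with probability $\xi=2^{-b}/(100g)$, and otherwise act as before. A run uses at most $2^bg$ gates, so the acceptance probability changes by at most $1/100$. Every entry of every gate is now at least $\xi/\poly(n)$. Let $P_x$ be the $N$ by $N$ stochastic matrix of the modified circuit $C_x$.

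Second, put $\delta_0=1/(2\cdot10^6gN^6)$. Round each entry of each gate down, by a factor of at most $1+\delta_0$, to a number of the form $y2^{-j}$. We can take integers $y=O(1/\delta_0)$ and $j=2^{\poly(n)}$, so both have $\poly(n)$ bits. The list of all the pairs $(y,j)$ is the advice.

Normalize the rows of the rounded gates to sum to $1$, and let $P'_x$ be the matrix of the resulting circuit. Each entry of each gate has changed by a factor between $(1+\delta_0)^{-1}$ and $1+\delta_0$. An entry of $P_x$ is a sum of products of $g$ gate entries, all nonnegative. So the hypothesis of Theorem \ref{perturb} holds for $P_x$ and $P'_x$ with
\[
\delta=(1+\delta_0)^g-1\le2g\delta_0=10^{-6}N^{-6}.
\]
Taking $f$ to be the indicator of the accepting states, we see that the acceptance probability at time $E(x)$ has again changed by less than $1/100$.

It remains to approximate this probability from $x$ and the advice. The entries of $P'_x$ are rationals with $2^{\poly(n)}$ bits, computable in polynomial space by facts (a) and (b). Round them down to dyadic numbers with error at most $2^{-b}/(100N)$, obtaining a substochastic matrix $M$. In the maximum row sum norm, $M^{E(x)}$ is within $1/100$ of $(P'_x)^{E(x)}$. Pad $M$ with zeros to dimension $\ell=\max(N,b)$. By facts (a) and (c), we can compute the entries of $M^{E(x)}$ to within $1/(100N)$ in space $\poly(n)$.

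Adding the entries in the initial row and the accepting columns gives $a_{E(x)}(x)$ with total error at most $4/100<1/6$. Comparing the result with $1/2$ decides $L$.
\end{proof}

\section{Reading a coin with a quantum clocked machine}\label{sec:all}

In this section we prove Theorem \ref{all}. The machine turns a qubit through a tiny angle whenever the coin lands heads, as does the automaton of \cite{AD11}. The clock then selects a digit of the total angle; reading digits from a repeated rotation goes back to \cite{ADH97}. For the fluctuations in the number of heads to be negligible, the angle must be doubly exponentially small. We first build such a rotation from fixed gates, using Grover's fixed-point recursion \cite{Gro05}.

Let $H$ be the Hadamard gate, $Z=\operatorname{diag}(1,-1)$, and $R=\operatorname{diag}(\omega,1)$ with $\omega=e^{\pi\sqrt{-1}/3}$.

\begin{lemma}\label{rotation}
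For every $k$ there is a product $W$ of $4\cdot3^k$ gates from $\{H,Z,R,R^{-1}\}$ such that
\[
|\langle1|W^h|0\rangle|^2=\sin^2(2h\beta)\quad\text{for all integers }h\geq0,\qquad\text{where }\beta=\arcsin\bigl(2^{-3^k/2}\bigr).
\]
The gate at any given position of the product can be computed in time $\poly(k)$.
\end{lemma}

\begin{proof}
Define $U_0=H$ and $U_{j+1}=U_jRU_j^\dagger RU_j$. Then $U_j$ is a product of $2\cdot3^j-1$ gates. Write $|\psi\rangle=U_j|0\rangle$ and $b=\langle1|\psi\rangle$. We have $U_jRU_j^\dagger=I+(\omega-1)|\psi\rangle\langle\psi|$ and $\langle\psi|R|\psi\rangle=\omega+(1-\omega)|b|^2$. Since $\omega^2-\omega+1=0$,
\[
\langle1|U_{j+1}|0\rangle=b\Bigl(1+(\omega-1)\bigl(\omega+(1-\omega)|b|^2\bigr)\Bigr)=-(\omega-1)^2\,b\,|b|^2 .
\]
This has modulus $|b|^3$, so $|\langle1|U_k|0\rangle|=2^{-3^k/2}=\sin\beta$.

Let $W=U_kZU_k^\dagger Z$. Writing $\vec\sigma$ for the vector of Pauli matrices, we have $U_kZU_k^\dagger=\vec\nu\cdot\vec\sigma$ for a unit vector $\vec\nu$ whose third coordinate is $\cos2\beta$. Therefore
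\[
W=\cos(2\beta)\,I+\sqrt{-1}\,\sin(2\beta)\;\vec\kappa\cdot\vec\sigma
\]
for a unit vector $\vec\kappa$ whose third coordinate is $0$. The same formula with $2h\beta$ in place of $2\beta$ gives $W^h$, and the stated probability follows. A given gate is found by descending through the $k$ levels of the recursion.
\end{proof}

\noindent{\bf Theorem \ref{all}.} {\em Every language is decided with bounded error by a clocked polynomial-space quantum machine that uses one advice coin and a fixed finite set of gates with algebraic amplitudes.}

\begin{proof}
Take $W$ and $\beta$ from Lemma \ref{rotation} with $k=n+4$, and put $K=3^k\geq81\cdot2^n$. The machine works in rounds of $4K+1$ steps, and keeps its place within a round in a classical counter of $O(n)$ bits. In the first step of a round it flips the coin. If the coin lands heads, it uses the remaining steps to apply the gates of $W$ to its first qubit, and otherwise it waits. Each step is a polynomial-size circuit.

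Number the inputs of length $n$ by $j=1,\dots,2^n$. On the $j$th input, the clock stops the machine after
\[
t_j=2^{(K+1)/2+4j}
\]
rounds. The digits of $E=(4K+1)t_j$ are computable in polynomial time, so this is a valid clock.

If the coin has bias $p$, the machine accepts with probability $\Ex\sin^2(2h\beta)$, where $h$ is binomial with parameters $t_j$ and $p$. Let $\Omega_j=2\beta t_j$. Since $\sin^2$ is $1$-Lipschitz and $2^{-K/2}\le\beta\le2^{1-K/2}$,
\[
\bigl|\Ex\sin^2(2h\beta)-\sin^2(\Omega_jp)\bigr|\le2\beta\,\Ex|h-t_jp|\le\beta\sqrt{t_j}\le2^{5/4-K/4+2^{n+1}}<\frac1{100}.
\]
Moreover $\Omega_1\geq32$ and $\Omega_{j+1}=16\,\Omega_j$.

Now let $L$ be any language. Let $A_j$ be the set of $p$ for which $\Omega_jp$ lies within $\pi/8$ of $\pi/2+\pi\mathbb Z$ if the $j$th input is in $L$, and within $\pi/8$ of $\pi\mathbb Z$ if it is not. For $p\in A_j$, the number $\sin^2(\Omega_jp)$ exceeds $0.85$ in the first case and is less than $0.15$ in the second. So the machine is correct on the $j$th input with probability at least $2/3$.

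The set $A_j$ consists of intervals of length $\pi/(4\Omega_j)$, repeated with period $\pi/\Omega_j$. Any closed interval of length at least $5\pi/(4\Omega_j)$ contains one of them. Hence $[0,1]$ contains an interval of $A_1$, and each interval of $A_j$ contains an interval of $A_{j+1}$. Any $p$ in the last of these nested intervals is correct for all $2^n$ inputs.
\end{proof}

\begin{remark}
A doubly exponential clock is necessary here. Changing each gate by at most $1/(100gE)$ in diamond norm does not affect the answers of a bounded-error machine that is stopped by time $E$. So a fixed machine computes at most $(2E)^{\poly(n)}$ functions on $\{0,1\}^n$, and computing all of them requires $\log(2E)\geq2^n/\poly(n)$.
\end{remark}

\end{document}
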